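\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf\Large Non-integrability of the anyon model\\ with four or more particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two dimensional $N$-anyon model is not integrable when $N\ge4$. Its differential integrals of motion and ladder operators, of any order, are all generated by the center of mass, rotation and conformal symmetries, and no differential operator shifts its statistics. No choice of surface, magnetic field or smooth interaction restores integrability. We also study the full spectrum in a harmonic well. All but an arbitrarily small fraction of the levels are exponentially close to values linear in the statistics. Yet for $N\ge3$ the levels, taken modulo the frequency, are dense in an interval.
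\end{abstract}

\section{Introduction}

The ideal Bose and Fermi gases are solvable because they reduce to a one body problem. Particles of intermediate statistics have no such reduction. On the line, the Calogero model makes up for this by being integrable. On the plane, the corresponding particles are anyons \cite{LM}, and it is an old question whether they too possess a hidden integrable structure.

There are reasons to hope so. The 2-anyon problem is solvable, and for every $N$ there are infinite families of exact eigenstates, the linear states \cite{Wu}, which are generated by step operators \cite{steps}. Those originating from the lowest Landau level (LLL) reproduce the Calogero spectrum \cite{BHKV}. Ouvry and Polychronakos \cite{OP} constructed a kernel that carries the Calogero eigenstates to these anyon states. Their construction uses three kinds of differential operators: integrals of motion, ladder operators, and operators shifting the statistics by one unit. They asked for similar relations on the cylinder, the sphere and the torus, and noted that the rest of the $N$-anyon spectrum is unknown.

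There are also reasons to doubt it. The numerical spectra for $N=3,4$ contain levels that are nonlinear in the statistics \cite{SVZ}. Date and Murthy \cite{DM,DMV} argued from the classical motion that anyons are only pseudo-integrable, and stressed that the quantum question turns on operator domains. Date \cite{Date} showed that, among the quadratic symmetries of the classical oscillator, only the kinematical ones preserve the set of colliding orbits. This leaves open integrals of higher order, possibly with singular coefficients, which are precisely the kind that solve the Calogero model. Proofs excluding conserved quantities of all orders exist for certain spin chains \cite{Shi} and for classical trapped rods \cite{SDM}, and relativistic anyons are known to scatter \cite{BM}. We know of no such proof for the $N$-anyon model.

We will settle the question for $N\ge4$. Theorem \ref{main} shows that, apart from the kinematical symmetries, none of the three kinds of operators exists on the full anyon Hilbert space. In particular there are at most five independent commuting integrals, for $2N$ degrees of freedom. Theorem \ref{surface} shows that anyons remain non-integrable on any surface, in any magnetic field and with any smooth interaction. Theorem \ref{spectrum} concerns the spectrum itself. It proves, for most levels, the semiclassical rule proposed in \cite{IRR,Date}. It also shows that the remaining levels rule out a unitary equivalence, even a nonlocal one, with Calogero models in the same well.

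\section{The anyon model}

Let $X$ be $\C^N$ with the diagonals $z_i=z_j$ removed, and let $\Theta=\sum_{i<j}\arg(z_i-z_j)$. A wavefunction of statistics $\alpha$ is $e^{i\alpha\Theta}$ times a symmetric function on $X$. We take $0<\alpha<1$ throughout. By periodicity and complex conjugation this covers all statistics other than Bose and Fermi. The Hamiltonian is
\begin{equation}\label{H}
H=-2\sum_{i=1}^N\partial_i\bar\partial_i+\frac{\omega^2}{2}\sum_{i=1}^N z_i\bar z_i ,\qquad \omega\ge0 .
\end{equation}
We use the standard boundary condition at the diagonals, namely the Friedrichs extension from smooth wavefunctions with compact support in $X$.

A \emph{smooth state} is a vector in the domain of every power of $H$. If $\psi$ is smooth on $X$ and all the functions $H^n\psi$, $n\ge0$, lie in the form domain, then $\psi$ is a smooth state. This follows from the definition of the Friedrichs extension.

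For every $\alpha$ the model has the Galilean, rotation and conformal symmetries \cite{Jackiw}, with generators
\begin{equation}\label{kin}
\sum_i z_i,\quad\sum_i\bar z_i,\quad\sum_i\partial_i,\quad\sum_i\bar\partial_i,\quad
\sum_i z_i\bar z_i,\quad\sum_i\partial_i\bar\partial_i,\quad\sum_i z_i\partial_i,\quad\sum_i\bar z_i\bar\partial_i .
\end{equation}
We call the unital algebra $\K$ that they generate the \emph{kinematical algebra}. It supplies five commuting integrals: the energy and angular momentum of the center of mass, those of the relative motion, and the Casimir operator of the relative conformal algebra.

As a differential expression, (\ref{H}) does not depend on $\alpha$, so it commutes formally with many more operators. The issue is whether they respect the behavior of wavefunctions at the diagonals. We impose only a weak form of this requirement.

\medskip\noindent{\bf Definition.}
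A \emph{local symmetry} is a differential operator $D$ of finite order, taking wavefunctions of statistics $\alpha$ to wavefunctions of some statistics $\alpha'$, such that
\begin{equation}\label{inter}
HD=D(H+c)\quad\hbox{on }X
\end{equation}
for a constant $c$, and such that $\nabla D\psi\in L^2$ for every smooth state $\psi$ of bounded support.
\medskip

The coefficients of $D$ are smooth on $X$, and multivalued if the change of statistics requires it. They may be arbitrarily singular at the diagonals. When $\alpha'\equiv\alpha$ mod $2$, $D$ is an \emph{integral} if $c=0$ and a \emph{ladder operator} otherwise. When $\alpha'\not\equiv\alpha$ it is a \emph{shift operator}. Allowing exchange operators would add nothing, since braids act on wavefunctions by phases.

\section{The integrals of motion}

\begin{theorem}\label{main}
Let $N\ge4$, $0<\alpha<1$ and $\omega\ge0$. Every nonzero local symmetry has $\alpha'\equiv\alpha$ mod $2$ and belongs to $\K$. At most five commuting integrals can be algebraically independent.
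\end{theorem}

We first show that $D$ has polynomial coefficients. We then find the condition imposed by the collision of two particles, and finally we solve these conditions for all pairs at once.

\subsection{The coefficients}

The first step is the classical fact that the equation for Killing tensors is of finite type (see e.g.\ \cite{East} for the related symmetries of the Laplacian). We state it in the generality needed in Section \ref{sec:surface}.

\begin{lemma}\label{local}
Let $U$ be a disc or the plane. Let $H$ be a scalar operator with smooth coefficients on $U^N$, equal to $-\frac12$ times a Riemannian Laplacian up to lower order terms. Let $D\ne0$ have order $m$ and satisfy (\ref{inter}) on $U^N\cap X$.

(i) If the coefficients of $D$ are single valued, they extend smoothly to $U^N$. The principal symbol does not vanish to infinite order at any point of $U^N$.

(ii) If $H$ is given by (\ref{H}), the coefficients are polynomials, even if they were allowed to be multivalued. For $\omega=c=0$ their degree is at most $m$.
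\end{lemma}

\begin{proof}
Use real coordinates $x$, and let $a_j(x,\xi)$ be the part of order $j$ of $D$, with $\xi$ standing for $\partial_x$. The terms of order $j+1$ in (\ref{inter}) give
\begin{equation}\label{killing}
\{g^{ab}\xi_a\xi_b,\,a_j\}=f_j ,
\end{equation}
where $f_j$ is a linear differential expression in $a_{j+1},\dots,a_m$, and $f_m=0$.

The operator $\xi\cdot\partial_x$ is a bijection from polynomials of bidegree $(j+1,j)$ in $(x,\xi)$ to those of bidegree $(j,j+1)$. Indeed it generates $sl_2$ together with $x\cdot\partial_\xi$, and these two spaces are the weight spaces $-1$ and $+1$ of a finite dimensional module. Differentiating (\ref{killing}) $j$ times therefore expresses all $x$-derivatives of $a_j$ of order $j+1$ in terms of lower ones and of the $j$-th derivatives of $f_j$. So the vector $s$ of derivatives of $a_j$ of order at most $j$ satisfies
\begin{equation}\label{prolong}
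\partial_b s=\Gamma_b\,s+\gamma_b ,
\end{equation}
where $\Gamma_b$ is smooth on $U^N$, and $\gamma_b$ is linear in the $j$-th derivatives of $f_j$ with smooth coefficients.

We use descending induction on $j$, so we may assume that $\gamma_b$ is smooth on $U^N$. The diagonals have codimension two, so any two points outside them are joined by an almost straight path avoiding them. By Gronwall's inequality $s$ is locally Lipschitz up to the diagonals. It extends continuously, and then smoothly by (\ref{prolong}). For $j=m$ the system is homogeneous, so if $s$ vanishes at one point it vanishes everywhere. This proves (i).

In case (ii), the derivatives of $a_j$ of order $j+1$ are constant linear combinations of the $j$-th derivatives of $f_j$. By induction $a_j$ is a polynomial on the connected universal cover of $U^N\cap X$. For $\omega=c=0$, $f_j$ is a multiple of $\nabla_x^2a_{j+1}$, and induction gives $\deg_x a_j\le j$.
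\end{proof}

\subsection{The 2-body constraint}

Put $z=(z_1-z_2)/\sqrt2$, and let $y$ denote the real coordinates of $(z_1+z_2)/\sqrt2,z_3,\dots,z_N$. The relative angular momentum $\ell=z\partial_z-\bar z\bar\partial_z$ commutes with $H$. For $\mu\in\alpha+2\Z$ and $n\ge0$ let
\[
w_{\mu,n}=z^{\mu}(z\bar z)^n\quad(\mu>0),\qquad\qquad w_{\mu,n}=\bar z^{-\mu}(z\bar z)^n\quad(\mu<0),
\]
so that $\ell\,w_{\mu,n}=\mu\,w_{\mu,n}$. Let $\cP$ be the span of the functions $w_{\mu,n}\varphi(y)$ with $\varphi$ a polynomial. Since $\partial_z\bar\partial_zw_{\mu,n}=n(|\mu|+n)w_{\mu,n-1}$, we have $H\cP\subset\cP$.

If $D$ has polynomial coefficients and $w\in\cP$, then $Dw$ is a finite sum of terms $|z|^\gamma e^{i\nu\arg z}\varphi(y)$ with $\gamma\notin\Z$. We call $D$ \emph{regular} if negative exponents $\gamma$ never occur.

Every local symmetry is regular. To see this, choose a point of the diagonal $z=0$ at which no other particles coincide. Multiply $w\in\cP$ by a cutoff $\chi_1(|z|)\chi_2(y)$ equal to $1$ near this point, and extend the result by symmetry to a wavefunction $\psi$. Near $z=0$ each $H^k\psi$ is a finite sum of functions $w_{\mu,n}$ times smooth functions of $y$. It lies in the form domain, since cutting it off at $|z|\sim\varepsilon$ changes it by $O(\varepsilon^{\alpha})$ in the form norm. So $\psi$ is a smooth state. A negative exponent in $Dw$ would make $\int|\nabla D\psi|^2$ diverge.

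The following lemma says that a regular symmetry cannot reverse the sign of the relative angular momentum. Particular step operators were tested for singularities in a similar way in \cite{steps,MMOR}.

\begin{lemma}\label{two}
Let $D$ be a regular operator with polynomial coefficients that satisfies (\ref{inter}). Write $D=\sum_jD_j$ with $[\ell,D_j]=jD_j$. Then
\begin{equation}\label{factor}
D_j=D_j'\prod_{\mu\in\alpha+2\Z,\ \mu(\mu+j)<0}(\ell-\mu),
\end{equation}
where $D'_j$ has polynomial coefficients.
\end{lemma}

\begin{proof}
Each $D_j$ is regular and satisfies (\ref{inter}), because $\cP$ is graded by $\ell$ and $[H,\ell]=0$. Let $w=w_{\mu,n}\varphi$ with $\mu>0$ and $\nu=\mu+j<0$. Differentiation creates no negative powers of $\bar z$, so
\[
D_jw=\sum_{b\ge0}z^{\nu+b}\,\bar z^{\,b}\,\varphi_b(y).
\]
Suppose this is nonzero, and take the least $b$ with $\varphi_b\ne0$. Then $D_j(H+c)^bw=H^bD_jw$ contains the term
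\[
(-2)^b\,b!\,(\nu+1)\cdots(\nu+b)\;z^\nu\varphi_b(y).
\]
It is nonzero because $\nu\notin\Z$, and its exponent is negative. This contradicts regularity, so $D_jw=0$. The case $\mu<0<\mu+j$ is the same with $z$ and $\bar z$ exchanged.

Now write
\[
D_j=\sum_{r-s=j}E_r\bar E_s\,c_{rs}(z\partial_z,\bar z\bar\partial_z).
\]
Here $E_r=z^r$ for $r\ge0$ and $E_r=\partial_z^{-r}$ for $r<0$, and $\bar E_s$ is defined likewise. Each $c_{rs}$ is a polynomial whose coefficients are operators in $y$. For large $n$ the functions $E_r\bar E_sw_{\mu,n}$ are nonzero multiples of distinct monomials. If $\mu(\mu+j)<0$, it follows that $c_{rs}$ vanishes at infinitely many points of the line $z\partial_z-\bar z\bar\partial_z=\mu$. Hence it is divisible by $\ell-\mu$.
\end{proof}

Give degree one to every coordinate and every derivative. By the \emph{symbol} of $D$ we will now mean its part of highest degree, with $\partial_i,\bar\partial_i$ replaced by commuting variables $p_i,\bar p_i$. Let $L$ be the symbol of $\ell$, and $L_{ik}$ its analog for the pair $i,k$, so that $L=L_{12}$. The symbol of $D$ splits as $F=\sum_jF_j$, where $F_j$ is zero or the symbol of $D_j$. Counting the factors in (\ref{factor}) gives
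\begin{equation}\label{div}
L^{|j|/2}\hbox{ divides }F_j\quad(j\hbox{ even}),\qquad\qquad
L^{|j-1|/2}\hbox{ divides }F_j\quad(j\hbox{ odd}).
\end{equation}
The exchange of particles $1$ and $2$ is $z\to-z$. So only even $j$ occur if $F$ is symmetric, and only odd $j$ if it is antisymmetric.

\subsection{The $N$-body constraint}

\begin{proposition}\label{classical}
Let $N\ge4$. A symmetric polynomial $F$ satisfying (\ref{div}) is a polynomial in the symbols of the eight operators (\ref{kin}).
\end{proposition}

We regard $z_i,\bar z_i,p_i,\bar p_i$ as independent complex variables. Let $u$ be the $N\times2$ matrix with rows $(z_i,\bar p_i)$, and $v$ the $2\times N$ matrix with columns $(p_i,-\bar z_i)^T$. The group $GL_N(\C)$, which contains the permutations, acts on points $x=(u,v)$ by $gx=(gu,vg^{-1})$. For a real unit vector $e$ put
\[
u_e=e^Tu,\qquad v_e=ve,\qquad Q_e=v_eu_e .
\]
Thus $Q_e$ is a $2\times2$ matrix of rank at most one. In terms of the standard basis $\epsilon_i$, let
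\[
e_0=\frac{\epsilon_1+\dots+\epsilon_N}{\sqrt N},\qquad e_1=\frac{\epsilon_1-\epsilon_2}{\sqrt2},\qquad
f_k=\frac{\epsilon_1+\epsilon_2-2\epsilon_k}{\sqrt6}\quad(k\ge3).
\]
The $f_k$ form a basis of $\cV=\{e_0,e_1\}^\perp$. The symbols of (\ref{kin}) generate the same algebra as the entries of $u_{e_0}$, $v_{e_0}$ and $Q=vu-Q_{e_0}$. They are invariant under $GL(e_0^\perp)$.

We have $L=\tr Q_{e_1}$, and the quadric $Z=\{L=0\}$ is irreducible. Let $R(t)$ multiply $e_1$ by $t$ and fix $e_1^\perp$. Then $F_j(R(t)x)=t^jF_j(x)$, so (\ref{div}) implies
\begin{equation}\label{coll}
F(R(t)x)=F(x)\qquad(x\in Z,\ t\ne0).
\end{equation}
In classical terms, $F$ is conserved when two particles on a collision course scatter through any angle.

\begin{proof}[Proof of Proposition \ref{classical}]
\emph{Step 1: three particles.} Let $\Pi$ be the plane with orthonormal basis $e_1,f_3$. Let $u_\Pi,v_\Pi$ be the corresponding $2\times2$ blocks of $u,v$, and put $J(x)=u_\Pi v_\Pi$. Then $J_{11}=L$, and $J(gx)=gJ(x)g^{-1}$ for $g\in GL(\Pi)$. We claim that
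\begin{equation}\label{torus}
F\big(e^{\sigma+\tau J(x)}x\big)=F(x)\qquad(x\in Z,\ \sigma,\tau\in\C),
\end{equation}
where the exponential acts on $\Pi$ and fixes $\Pi^\perp$.

Let $g_t$ be $R(t)$ followed by the exchange of particles $2$ and $3$. It fixes $\Pi^\perp$, and on $\Pi$
\[
g_t=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix}\begin{pmatrix}t&0\\0&1\end{pmatrix},
\qquad
g_t-\frac t2=\frac12\begin{pmatrix}0&\sqrt3\\ \sqrt3\,t&-1-t\end{pmatrix}.
\]
Its eigenvalues satisfy $\lambda\lambda'=-t$ and $\lambda+\lambda'=(t-1)/2$, whence $\lambda'=-(2\lambda+1)/(\lambda+2)$. For integers $(a,b)\ne(0,0)$ the function $\lambda^a\lambda'^{\,b}$ of $\lambda$ is not constant. So for all but countably many $t$ the two eigenvalues are multiplicatively independent. The positive powers of $g_t$ are then Zariski dense in its centralizer in $GL(\Pi)$, which is a two dimensional torus.

Take such a $t$, and suppose that $J(x)$ is a nonzero multiple of $g_t-t/2$. Then $J(g_t^nx)=J(x)$, so all the points $g_t^nx$ lie in $Z$. By (\ref{coll}) and the symmetry of $F$, we get $F(g_t^nx)=F(x)$ for all $n\ge0$. Therefore $F(gx)=F(x)$ for every $g\in GL(\Pi)$ commuting with $J(x)$. By (\ref{coll}) again, the points $R(t')x$ have the same property.

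Now let $x\in Z$ have $J_{12}J_{21}J_{22}\ne0$. Conjugation by a suitable $R(t')$ turns $J$ into a multiple of $g_t-t/2$, where $t$ solves
\[
\frac{(1+t)^2}{3t}=\frac{J_{22}^2}{J_{12}J_{21}} .
\]
So (\ref{torus}) holds outside a countable union of proper subvarieties of $Z$, and by continuity on all of $Z$.

\emph{Step 2: the other particles.} Combine (\ref{torus}) for $\tau=0$ with (\ref{coll}). We find that $F|_Z$ is invariant under $e^{\sigma P_3}$, where $P_k=f_kf_k^T$. By symmetry it is invariant under every $e^{\sigma P_k}$. Since $f_k\cdot f_l=1/3$ for $k\neq l$,
\[
[P_k,P_l]=\tfrac13(f_kf_l^T-f_lf_k^T),\qquad
[P_k,[P_k,P_l]]=\tfrac13(f_kf_l^T+f_lf_k^T)-\tfrac29P_k .
\]
So the $P_k$ generate the Lie algebra $gl(\cV)$, and $F|_Z$ is invariant under $GL(\C e_1)\times GL(\cV)$. Averaging over the unitary subgroup, we can extend $F|_Z$ to an invariant polynomial. By the first fundamental theorem of invariant theory, invariants of vectors and covectors under a general linear group are generated by their contractions. Hence
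\[
F=\Psi(A,Q)\quad\hbox{on }Z,\qquad A=Q_{e_1},
\]
for some polynomial $\Psi$, whose dependence on $u_{e_0},v_{e_0}$ we suppress. On $Z$ the matrix $A$ is nilpotent.

\emph{Step 3: eliminating $A$.} Put $C=Q_{f_3}$, so that $v_\Pi u_\Pi=A+C$. To first order in $\tau$, the transformation in (\ref{torus}) is $\delta u_\Pi=u_\Pi(A+C)$, $\delta v_\Pi=-(A+C)v_\Pi$. It gives $\delta A=[A,C]$ and $\delta Q=0$. Therefore
\begin{equation}\label{deriv}
\hbox{the derivative of }\Psi(\cdot,Q)\hbox{ at }A\hbox{ in the direction }[A,C]\hbox{ vanishes.}
\end{equation}
Let $A$ be any nilpotent matrix and let $B=Q-A$ be invertible. For any idempotent $\pi$ of rank one, $B=\pi B+(1-\pi)B$ is a sum of two matrices of rank one. Since $\dim\cV\ge2$, there is a point of $Z$ with these values of $A$ and $Q$ and with $C=\pi B$. The matrices $\pi B$ span all $2\times2$ matrices. So (\ref{deriv}) holds for all $C$, and by continuity for all $Q$.

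Thus $\Psi(\cdot,Q)$ is constant on the conjugacy class of nonzero nilpotent matrices, which is connected and has $0$ in its closure. We conclude that $F=\Psi(0,Q)$ on $Z$.

\emph{Step 4: counting Fourier modes.} The polynomial $G=F-\Psi(0,Q)$ is symmetric, satisfies (\ref{div}) and vanishes on $Z$. Suppose $G\ne0$. Write $G=L^mG'$ with $m\ge1$ and $G'|_Z\ne0$. By (\ref{div}), the components $G'_j$ with $|j|>2m$ vanish on $Z$. So for $x\in Z$ the Laurent polynomial $t\mapsto G'(R(t)x)$ has width at most $4m$. By width we mean the highest exponent minus the lowest.

On the other hand, the $L_{ik}$ are irreducible and pairwise non-proportional. By symmetry $G'$ is divisible by $\prod_{k\ge3}(L_{1k}L_{2k})^m$. On $Z$ we have
\[
L_{1k}(R(t)x)=\tfrac{\sqrt3}{4}\big(t\,u_{e_1}v_{f_k}+t^{-1}u_{f_k}v_{e_1}\big)+\tfrac34\,u_{f_k}v_{f_k},
\]
and $L_{2k}$ is obtained by changing $t$ to $-t$. For generic $x\in Z$ each of these $2(N-2)$ factors has width $2$. Widths add under multiplication, so
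\[
4(N-2)\,m\le4m .
\]
This is impossible for $N\ge4$. Hence $G=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Let $D\ne0$ be a local symmetry. By Lemma \ref{local} its coefficients are polynomials. Since an exchange multiplies $D$ by $e^{i\pi(\alpha'-\alpha)}$, it is either symmetric or antisymmetric. It is regular, so it satisfies (\ref{factor}).

\emph{The symmetric case.} The symmetric operators with polynomial coefficients that satisfy (\ref{factor}) form a vector space. This space contains $\K$, whose elements commute with $\ell$. By Proposition \ref{classical}, each of its elements has the same symbol as some element of $\K$. Subtracting and using induction on the degree, we find that the space equals $\K$.

\emph{The antisymmetric case.} Let $F$ be the symbol, and put $F^*(u,v)=F(v^T,u^T)$. This substitution commutes with permutations, preserves $L$ and reverses $j$. Since $|j-1|+|j'-1|\ge|j-j'|$, the symmetric polynomial $FF^*$ satisfies (\ref{div}). By Proposition \ref{classical} it is invariant under $GL(e_0^\perp)$. This group is connected, and $FF^*$ has finitely many divisors up to scalars. Hence $F(gx)=(\det g)^kF(x)$, where $k$ is odd because $F$ is antisymmetric.

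Let $u',v'$ be the components of $u,v$ in $e_0^\perp$. At a generic point $Q=v'u'$ is invertible, and $\pi=1-u'Q^{-1}v'$ is an idempotent of rank $N-3$ on $e_0^\perp$. The element $1+(t-1)\pi$ fixes this point and has determinant $t^{N-3}$. Hence $F=0$, a contradiction. (For $N=3$ the determinant of $u'$ or $v'$ escapes this argument, in agreement with Sen's supersymmetry operator \cite{Sen}.)

\emph{Counting.} A subalgebra of a polynomial ring with transcendence degree at most $k$ has $O(d^k)$ linearly independent elements of degree at most $d$. Indeed, polynomials with linearly independent leading exponents are algebraically independent. So all leading exponents lie in a subspace of dimension at most $k$.

The eight entries of $u_{e_0},v_{e_0},Q$ are algebraically independent. Under the Poisson bracket they form two canonical pairs and a copy of $gl_2$, so the bracket has generic rank $6$. The differentials of Poisson commuting functions span an isotropic subspace, which has dimension at most $2+3=5$. The differentials of functions commuting with $\sum_ip_i\bar p_i$ lie in a hyperplane. Passing to symbols, we get for the elements of degree at most $d$ in a subalgebra $\mathcal A\subset\K$
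\begin{equation}\label{growth}
\dim\mathcal A_{\le d}=
\begin{cases}O(d^5)&\hbox{if $\mathcal A$ is commutative},\\
O(d^7)&\hbox{if $\mathcal A$ commutes with }\sum_i\partial_i\bar\partial_i .\end{cases}
\end{equation}
Polynomials in six algebraically independent commuting integrals would violate the first bound. This completes the proof.\hfill$\square$

\medskip\noindent{\bf Remark.}
For $\omega>0$ the theorem applies to any differential operator $D$ that sends every eigenstate of energy $E$ to zero or to an eigenstate of energy $E+c$. Indeed, eigenfunction expansions of smooth states converge locally on $X$ with all derivatives. So (\ref{inter}) holds, and $D$ has polynomial coefficients. For a normalized eigenstate of large energy, the usual bound $\||x|^k\psi\|=O(E^{k/2})$ and interior elliptic estimates show that the norm of $D\psi$ at distance at least $\delta<1$ from the diagonals is at most $C(E/\delta)^C$. Since $\|\nabla|D\psi|\|^2\le2(E+c)\|D\psi\|^2$, the remaining region carries a fraction $O(\delta\sqrt E)$ of $\|D\psi\|^2$. Taking $\delta\sqrt E$ small shows that $\|D\psi\|$ is bounded by a power of $E$. Thus $D$ maps smooth states to smooth states.

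\section{Interacting anyons on a surface}\label{sec:surface}

One might hope that a well chosen geometry or potential creates integrals which the ideal model lacks. Let $\Sigma$ be a connected oriented Riemannian surface, and let
\begin{equation}\label{Hgen}
H=\frac12\sum_{i=1}^N\big(-i\nabla_i-\mathbf A(x_i)\big)^2+V(x_1,\dots,x_N).
\end{equation}
The magnetic field is smooth, and $V$ is real, symmetric, bounded below and smooth on all of $\Sigma^N$. We again take the Friedrichs extension.

Wavefunctions may have $r\ge1$ components, as is needed on the torus. We assume only that locally $H$ acts as (\ref{Hgen}) on each component, and that when all the particles lie in a disc each component has statistics $\alpha$. Integrals are defined as before, using smooth states with compact support in $\Sigma^N$. Locally they are $r\times r$ matrices of differential operators.

\begin{theorem}\label{surface}
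Let $N\ge4$ and $0<\alpha<1$. The integrals of (\ref{Hgen}) of order at most $m$ form a space of dimension $O(m^7)$. At most seven commuting integrals can be algebraically independent, and at most five if $r=1$. In particular there are never $2N$ of them.
\end{theorem}

The idea is to magnify a point where all the particles coincide. Passing to lowest order terms in this way is familiar from Ziglin's work in classical mechanics \cite{Zig}.

\begin{proof}
Choose a disc $U\subset\Sigma$ with an isothermal coordinate, in which the metric is Euclidean at the origin. An integral is determined by its restriction to $U^N\cap X$. Indeed its principal symbol satisfies the homogeneous system (\ref{prolong}) in every chart, and the configuration space is connected. Let $D\ne0$ be a matrix entry of this restriction. It is symmetric and commutes with $H$. By Lemma \ref{local} its coefficients are smooth on $U^N$, and its Taylor series at the origin is not zero.

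Give weight $1$ to coordinates and weight $-1$ to derivatives, and let $D^0$ be the part of lowest weight of this Taylor series. It is symmetric, has polynomial coefficients, and commutes with $H^0=-2\sum_i\partial_i\bar\partial_i$. We claim that it is regular.

Use the coordinates $z,y$, and expand the coefficients of $H$ in powers of $z,\bar z$. Since $H$ is even in $z$,
\[
H=-\kappa(y)\,\partial_z\bar\partial_z+H',\qquad\kappa>0,
\]
where $H'$ does not lower the degree in $z,\bar z$. Fix a positive $\mu\in\alpha+2\Z$. Consider formal series
\[
\sum z^{\mu+a}\,\bar z^{\,b}f_{ab}(y),\qquad a\in\Z,\quad b\ge0,\quad a+b=0,2,4,\dots,
\]
with finitely many terms in each degree $a+b$. The operator $\partial_z\bar\partial_z$ multiplies a monomial by $(\mu+a)b$ and lowers both exponents by one. As $\mu\notin\Z$, it maps the terms of degree $d+2$ with $b\ge1$ bijectively onto the terms of degree $d$. So for any smooth $\varphi(y)$ we can solve
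\begin{equation}\label{chain}
Hw_0=0,\qquad Hw_n=w_{n-1}\quad(n\ge1)
\end{equation}
uniquely, degree by degree, requiring that the part with $b=0$ be $z^\mu\varphi$ for $w_0$ and zero for the other $w_n$. Each coefficient of $w_n$ is obtained from $\varphi$ by a differential operator that is smooth on the whole diagonal $z=0$.

First let $\varphi$ be supported near a point where no other particles coincide. By Borel summation there is a wavefunction $\psi$, supported near this point and its permutations, with asymptotic expansion $w_n$ as $z\to0$, together with all derivatives. By (\ref{chain}), the expansion of each $H^k\psi$ has only positive exponents. So $\psi$ is a smooth state, and therefore $Dw_n$ has no negative exponents. The coefficients of the terms with negative exponent are again smooth differential operators applied to $\varphi$. These operators vanish on a dense set, hence on the whole diagonal. So $Dw_n$ has no negative exponents for any $\varphi$.

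Now let $\varphi$ be a monomial, and expand in $y$ as well. By induction on $n$ and uniqueness in (\ref{chain}) for $H^0$, the series $w_n$ starts at weight $\mu+2n+\deg\varphi$, and its part $w_n^0$ of that weight solves (\ref{chain}) for $H^0$. Explicitly, $w_n^0$ is a nonzero multiple of $w_{\mu,n}\varphi$ plus terms $w_{\mu,n+k}\varphi_k$ with $\deg\varphi_k<\deg\varphi$. The $w_n^0$, together with their analogs for $\mu<0$, therefore span $\cP$. Since $D^0w_n^0$ is a homogeneous component of $Dw_n$, it has no negative exponents. This proves the claim.

By Lemma \ref{two} and the symmetric case of Section \ref{sec:proof}, $D^0\in\K$. If $D$ has order at most $m$, then $D^0$ has degree at most $2m$ by Lemma \ref{local}(ii). A finite dimensional space of operators $D$ has the same dimension as the span of the corresponding $D^0$. So (\ref{growth}), applied to each of the $r^2$ entries, gives the bound $O(m^7)$. If $r=1$, the lowest parts of commuting integrals commute, and we get $O(m^5)$ for any commutative algebra of integrals. Finally, $k$ algebraically independent commuting integrals would give a dimension of order at least $m^k$.
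\end{proof}

\section{The spectrum in a harmonic well}

We return to (\ref{H}) with $\omega=1$. A classical orbit is a solution $q(t)\in\C^N$ of $\ddot q=-q$. Write $q_{ij}=q_i-q_j$. In this section $L_{ij}=\im(\bar q_{ij}\dot q_{ij})$, which is conserved. If $L_{ij}\ne0$, then $q_{ij}$ turns once around the origin per period. The total winding is
\[
W=\sum_{i<j}\sgn L_{ij},\qquad |W|\le M:=\frac{N(N-1)}2 ,
\]
with $\sgn0=0$. Probabilities below refer to initial data $(q,\dot q)$ distributed uniformly in a centered ball of $\R^{4N}$.

\begin{theorem}\label{spectrum}
Let $0<\alpha<1$ and $a=\min(\alpha,1-\alpha)$.

(a) For $N\ge2$, the number of levels below $E$ is asymptotic to $E^{2N}/(N!\,(2N)!)$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $E$ and every real $\vartheta$, the fraction of these levels lying within $e^{-cE}$ of $\vartheta+\Z$ is at least
\[
{\rm Prob}\,(\alpha W\in\vartheta+\Z)-\varepsilon .
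\]

(b) For $N\ge3$, the closure of the spectrum modulo $1$ contains $[-Ma,Ma]$. In particular the spectrum is dense modulo $1$ as soon as $N(N-1)\,a\ge1$.
\end{theorem}

The probabilities in (a) add up to one, so (a) determines the limiting distribution of the levels modulo $1$. The levels of a Calogero model in the same well are all congruent modulo $1$. By (b), no finite direct sum of such models is unitarily equivalent to the anyon model.

\subsection{Orbits without collisions}

Remove the factor $e^{i\alpha\Theta}$, so that $H=\frac12(-i\nabla+\alpha\nabla\Theta)^2+\frac12|x|^2$ acts on $L^2(\R^{2N})$. It commutes with the projection $P$ on symmetric functions, whose range is the anyon Hilbert space. Let $h$ be the ordinary oscillator, for which $e^{-2\pi ih}=1$.

Given an orbit and a large number $\Lambda$, let $T(t)$ be the Weyl translation by $\Lambda(q(t),\dot q(t))$ in phase space. It satisfies $T(t)=e^{-ith}T(0)e^{ith}$. When $q(t)\in X$, define the unitary operator
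\[
\cT(t)=e^{-i\alpha\theta_t}\,T(t),\qquad
\theta_t=\sum_{i<j}\Big[\Arg\frac{z_i-z_j}{q_{ij}(t)}+\int_0^t\im\frac{\dot q_{ij}}{q_{ij}}\,dt'\Big],
\]
where $\Arg$ is the principal value. Then $\cT(2\pi)=e^{-2\pi i\alpha W}\cT(0)$. The permuted copies of a translated function move apart as $\Lambda\to\infty$, so
\begin{equation}\label{sym}
\|P\,\cT(0)f\|^2\to\|f\|^2/N!\,.
\end{equation}

If there is no collision between the times $t$ and $t'$, then as $\Lambda\to\infty$
\begin{equation}\label{free}
\cT(t')^*\,e^{-i(t'-t)H}\,\cT(t)f\to e^{-i(t'-t)h}f\qquad(f\in L^2).
\end{equation}
Indeed, for small $\delta$ and $t\le s\le t'$, consider the ball of radius $\delta\Lambda$ around $\Lambda q(s)$. There $\theta_s$ is a branch of $\Theta$ up to a constant, and is locally independent of $s$. So $\cT(s)e^{-i(s-t)h}f$ solves the Schr\"odinger equation in this ball. Multiply it by a smooth cutoff supported in the ball and equal to $1$ on the ball of half the radius. For a Schwartz function $f$ the resulting error tends to zero in $L^2$. Duhamel's formula gives (\ref{free}) for such $f$, and density gives it in general. For the Gaussian ground state $f_0$ of $h$, the error is $O(e^{-c_1\Lambda^2})$, uniformly on compact sets of orbits without collisions.

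\begin{proof}[Proof of Theorem \ref{spectrum}(a)]
Let $\Phi=\cT(0)f_0$, regarded as a function of the phase space point $\Lambda(q(0),\dot q(0))$. Since $\theta_0$ does not depend on the momentum, these states resolve the identity with the usual measure, the phase space volume divided by $(2\pi)^{2N}$.

Take $\Lambda=\sqrt E$. Let $K$ be a compact set of initial data with energy less than $1$, all $L_{ij}\ne0$, and $\alpha W\in\vartheta+\Z$. Uniformly on $K$,
\[
\big\|(e^{-2\pi iH}-e^{-2\pi i\vartheta})\Phi\big\|=O(e^{-c_1E}).
\]
Moreover, after the cutoff, $\Phi$ has energy within $O(\sqrt E)$ of the classical one in mean square. Fix $0<c<c_1$, and let $I$ be the set of energies below $E$ and within $e^{-cE}$ of $\vartheta+\Z$. Chebyshev's inequality gives $\|\Phi-1_I(H)\Phi\|\to0$. Using (\ref{sym}), the number of levels in $I$ is
\begin{equation}\label{lower}
\tr\,P\,1_I(H)=\int\|P\,1_I(H)\Phi\|^2\,\frac{d\,{\rm vol}}{(2\pi)^{2N}}
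\ \ge\ (1+o(1))\,\frac{E^{2N}\,{\rm vol}\,K}{(2\pi)^{2N}\,N!}.
\end{equation}

The initial data of energy less than $1$ have volume $(2\pi)^{2N}/(2N)!$, and those with some $L_{ij}=0$ have measure zero. Summing (\ref{lower}) over the finitely many classes of $\alpha W$ modulo $1$, and enlarging the sets $K$, gives the stated number of levels as a lower bound. It follows that $\liminf_{\beta\to0}\beta^{2N}\tr Pe^{-\beta H}\ge1/N!$.

Conversely, the diamagnetic inequality \cite{AHS} states that $|e^{-\beta H}(x,x')|\le e^{-\beta h}(x,x')$. Taking Hilbert--Schmidt norms at time $\beta/2$ gives
\[
\tr Pe^{-\beta H}\le\tr Pe^{-\beta h}\sim\beta^{-2N}/N!\,.
\]
Karamata's Tauberian theorem now gives the number of levels. The second assertion follows from (\ref{lower}) with $K$ large enough.
\end{proof}

\subsection{Orbits with two colliding pairs}

Levels far from the linear values come from orbits on which two pairs collide. Take
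\[
q_1=0,\qquad q_2=\cos t,\qquad q_3=e^{\pm i\pi/4}\cos(t-\pi/4).
\]
Then $L_{12}=L_{13}=0$ and $L_{23}=\mp1/2$. The pair $12$ collides at the times $t_1=\pi/2$ and $t_1+\pi$. The pair $13$ collides at $t_2=3\pi/4$ and $t_2+\pi$.

Writing $q_j=a_je^{it}+b_je^{-it}$, we have $L_{ij}=|a_i-a_j|^2-|b_i-b_j|^2$. By choosing the particles $j\ge4$ we can make the remaining $M-3$ angular momenta all positive, or all negative. They are pairwise non-proportional irreducible polynomials in these variables. So along a generic segment between the two choices they vanish one at a time. We thus obtain orbits with no further collisions and with any of the values
\begin{equation}\label{values}
W=-M+2,\ -M+4,\ \dots,\ M-2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{spectrum}(b)]
We first follow a wave packet through one collision. This is the high velocity limit of Aharonov--Bohm scattering, as in \cite{highv}. Suppose $q_{ij}$ passes through $0$ at the time $t_*$, moving in the direction of the unit complex number $e$. Let
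\[
\eta=\im\frac{z_i-z_j}{e},\qquad S=e^{i\pi\alpha\sgn\eta}.
\]
The translations $T(t)$ commute with $\eta$. Let $\theta^-_t$ be $\theta_t$ with the denominator $q_{ij}(t)$ of this pair replaced by $-e$. Near $t_*$ we have $\theta_t=\theta_t^-$ before the collision, and $\theta_t=\theta_t^-+\pi\sgn\eta$ after it.

Let $f$ be smooth with compact support in $\{\eta\ne0\}$. For $|t-t_*|\le\delta$, with $\delta$ small and $\Lambda$ large, the function $e^{-i\alpha\theta^-_t}T(t)f$ is smooth and supported in $X$. It satisfies the Schr\"odinger equation up to an error of norm $\|hf\|$. Hence
\[
\big\|\cT(t_*+\delta)^*\,e^{-2i\delta H}\,\cT(t_*-\delta)f-Sf\big\|\le2\delta\,\|hf\| .
\]
Such functions $f$ are dense, and all the operators are unitary. We may therefore combine this estimate, at the four collisions, with (\ref{free}). Letting $\Lambda\to\infty$ and then $\delta\to0$, we obtain the strong limit
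\begin{equation}\label{return}
\cT(0)^*\,e^{-2\pi iH}\,\cT(0)\to e^{-2\pi i\alpha W}(S_2S_1)^2,\qquad S_k=e^{i\pi\alpha\sgn Y_k}.
\end{equation}
Here $Y_k=e^{it_kh}\eta_ke^{-it_kh}$, where $\eta_k$ is the transverse coordinate of the collision at $t_k$. The collision at $t_k+\pi$ gives the same operator $Y_k$, because both $e$ and the Heisenberg position operators change sign after half a period.

The operators $Y_1,Y_2$ are linear in positions and momenta, and
\[
[Y_1,Y_2]=i\,(\nabla\eta_1\cdot\nabla\eta_2)\sin(t_2-t_1)=\pm i/2 .
\]
Up to scale they form a canonical pair. Put $\sigma_k=\sgn Y_k$ and $C=\frac12(\sigma_1\sigma_2+\sigma_2\sigma_1)$. Then $\|C\|\le1$, and $C$ commutes with $\sigma_1$. On the subspace $Y_1>0$ it is the Wiener--Hopf operator with symbol $\pm\sgn$. The spectrum of a Toeplitz or Wiener--Hopf operator with bounded real symbol is the interval between the essential infimum and supremum of the symbol \cite{HW}. So $C$ has spectrum $[-1,1]$.

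For $\Omega=S_2S_1$ we compute
\[
\tfrac12(\Omega+\Omega^*)=\cos^2\pi\alpha-C\sin^2\pi\alpha ,
\]
which has spectrum $[\cos2\pi\alpha,1]$. The parity $x\to-x$ turns $\Omega$ into $S_2^*S_1^*$, which is conjugate to $\Omega^*$. So the spectrum of $\Omega$ is invariant under complex conjugation, and equals the arc $\{e^{i\phi}:|\phi|\le2\pi a\}$.

The spectrum of the limit in (\ref{return}) therefore consists of the numbers $e^{-2\pi i\vartheta}$ with $|\vartheta-\alpha W|\le2a$. Let $f$ be an approximate eigenvector for one of them. By (\ref{sym}) and (\ref{return}), for large $\Lambda$ the anyon state $P\,\cT(0)f$ is an approximate eigenvector of $e^{-2\pi iH}$ with the same value. So $\vartheta$ lies in the closure of the spectrum modulo $1$. Since $\alpha\equiv\pm a$ modulo $1$, the values (\ref{values}) give all of $[-Ma,Ma]$.
\end{proof}

\section{Conclusions and open issues}

For four or more anyons, the known kinematical symmetries are the only local ones. The obstruction is a count. A factor $L_{12}$ in the symbol allows an operator to change the relative angular momentum of the pair $12$ by two units. Permutation symmetry then forces the factors $L_{1k}L_{2k}$, which change it by up to $2(N-2)$ units. The integrability behind the Calogero--anyon mapping is therefore a property of special sectors. Theorem \ref{surface} shows that the same must be true of any relation with the Sutherland or elliptic models. It does not exclude such relations for LLL states, which is the form proposed in \cite{OP}.

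Our results leave several questions open. Theorem \ref{surface} assumes that the potential is smooth across the diagonals, so it does not cover Coulomb or inverse square interactions, nor other boundary conditions at contact. Theorems \ref{main} and \ref{surface} concern differential operators acting on all states, and do not preclude closed formulas for individual nonlinear states. Finally, we do not know whether the interval of Theorem \ref{spectrum}(b) is the whole closure of the spectrum modulo $1$ when $N(N-1)\,a<1$. This would follow if no level varied with $\alpha$ faster than the linear states do.

\begin{thebibliography}{99}

\bibitem{LM} J.M. Leinaas and J. Myrheim, Nuovo Cim. B 37 (1977) 1; F. Wilczek, Phys. Rev. Lett. 49 (1982) 957.

\bibitem{Wu} Y.-S. Wu, Phys. Rev. Lett. 53 (1984) 111.

\bibitem{steps} G. Dunne, A. Lerda, S. Sciuto and C.A. Trugenberger, Nucl. Phys. B 370 (1992) 601; A. Karlhede and E. Westerberg, Int. J. Mod. Phys. B 6 (1992) 1595.

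\bibitem{BHKV} T.H. Hansson, J.M. Leinaas and J. Myrheim, Nucl. Phys. B 384 (1992) 559; L. Brink, T.H. Hansson, S. Konstein and M.A. Vasiliev, Nucl. Phys. B 401 (1993) 591.

\bibitem{OP} S. Ouvry and A.P. Polychronakos, \emph{Mapping the Calogero model on the Anyon model}, Nucl. Phys. B 936 (2018) 189.

\bibitem{SVZ} M. Sporre, J.J.M. Verbaarschot and I. Zahed, Phys. Rev. Lett. 67 (1991) 1813; Phys. Rev. B 46 (1992) 5738.

\bibitem{DM} G. Date and M.V.N. Murthy, \emph{Classical dynamics of anyons and the quantum spectrum}, arXiv:cond-mat/9301020.

\bibitem{DMV} G. Date, M.V.N. Murthy and R. Vathsan, \emph{Classical and quantum mechanics of anyons}, arXiv:cond-mat/0302019.

\bibitem{Date} G. Date, \emph{Anyons: pseudo-integrability, symmetry reduction and semiclassical spectrum}, arXiv:math-ph/9906018.

\bibitem{Shi} N. Shiraishi, EPL 128 (2019) 17002.

\bibitem{SDM} S.K. Singh, A. Dhar and S. Moudgalya, \emph{Absence of hidden analytic conserved quantities in harmonically confined rods}, arXiv:2607.18872.

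\bibitem{BM} J. Bros and J. Mund, Commun. Math. Phys. 315 (2012) 465.

\bibitem{IRR} F. Illuminati, F. Ravndal and J.Aa. Ruud, Phys. Lett. A 161 (1992) 323; F. Illuminati, \emph{Semi-classical quantization of the many-anyon system}, arXiv:hep-th/9207098.

\bibitem{Jackiw} R. Jackiw, Ann. Phys. 201 (1990) 83; R. Jackiw and S.-Y. Pi, Phys. Rev. D 42 (1990) 3500.

\bibitem{East} M. Eastwood, \emph{Higher symmetries of the Laplacian}, Ann. Math. 161 (2005) 1645.

\bibitem{MMOR} S. Mashkevich, J. Myrheim, K. Olaussen and R. Rietman, \emph{Anyon trajectories and the systematics of the three-anyon spectrum}, arXiv:hep-th/9507034.

\bibitem{Sen} D. Sen, Phys. Rev. Lett. 68 (1992) 2977; Phys. Rev. D 46 (1992) 1846.

\bibitem{Zig} S.L. Ziglin, Funct. Anal. Appl. 16 (1982) 181.

\bibitem{AHS} J. Avron, I. Herbst and B. Simon, Duke Math. J. 45 (1978) 847; for open subsets of $\R^n$, K. Broderix, D. Hundertmark and H. Leschke, Rev. Math. Phys. 12 (2000) 181.

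\bibitem{highv} F. Nicoleau, J. Math. Phys. 41 (2000) 5223; R. Weder, Inverse Problems 18 (2002) 1041.

\bibitem{HW} P. Hartman and A. Wintner, \emph{The spectra of Toeplitz's matrices}, Amer. J. Math. 76 (1954) 867.

\end{thebibliography}

\end{document}
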